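\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\hs}{\mathcal{H}^s}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\al}{A_{\ell}}
\newcommand{\dl}{D_{\ell}}
\newcommand{\Gl}{\Gamma_{\ell}}
\newcommand{\nors}[1]{\|#1\|_s}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Diffusion Limit for the\\
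Random Walk Metropolis Algorithm Out of Stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuntz, Ottobre and Stuart obtained a diffusion limit for the Random Walk
Metropolis algorithm started out of stationarity, for targets that approximate
a change of measure from a Gaussian on a Hilbert space. The limit is an
infinite dimensional SDE whose coefficients are governed by a scalar ODE. We
give a short and self-contained proof of this theorem. One Gaussian integration
by parts gives the drift of the chain exactly. A coupling identifies its noise,
up to a negligible error, with a Brownian motion that advances when a proposal
is accepted. The ODE limit and the SDE limit then follow from the same
application of the inequalities of Doob and Gronwall. No central limit theorem
or tightness argument is involved, and only second moments of the chain are
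needed. The proof gives convergence in $L^1$ under the coupling and removes
several hypotheses; for instance, the chain may start at the origin.
\end{abstract}

\noindent\emph{MSC:} Primary 60J22; secondary 60J20, 60H10.\\
\emph{Keywords:} Random Walk Metropolis algorithm, diffusion limit, transient
phase, coupling.

\section{Introduction}

\subsection{Setting and Main Result}
The Random Walk Metropolis (RWM) algorithm samples from a density $\pi^N$ on
$\R^N$ by adding a Gaussian increment to the current state $x$ and moving to
the resulting point $y$ with probability $1\wedge\pi^N(y)/\pi^N(x)$. To see how
its cost grows with $N$, one shrinks the increments, speeds up time and looks
for a limiting diffusion. Kuntz, Ottobre and Stuart \cite{KOS} did this for a
chain that does not start in equilibrium and a target that is not a product.
Our purpose is to give a short proof of their theorem.

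Let $(\h,\langle\cdot,\cdot\rangle,\|\cdot\|)$ be a real Hilbert space with
orthonormal basis $\{\phi_j\}_{j\ge1}$. Let $\pi_0=\cN(0,\C)$, where
$\C\phi_j=\lambda_j^2\phi_j$ and $\lambda_j>0$. The measure of interest has
density proportional to $e^{-\Psi}$ with respect to $\pi_0$, for a functional
$\Psi$ defined on a Sobolev-like space $\hs\subseteq\h$. Write $\PP^N$ for the
orthogonal projection onto $X^N:=\mathrm{span}\{\phi_1,\dots,\phi_N\}$ and
$\Psi^N:=\Psi\circ\PP^N$. The algorithm targets the Lebesgue density
\[
\pi^N(x)\propto\exp\Big(-\tfrac12\|\C^{-1/2}x\|^2-\Psi^N(x)\Big),
\qquad x\in X^N,
\]
using the proposal
\begin{equation}\label{proposal}
y=x+\sigma\,\C^{1/2}\xi,\qquad \sigma:=\sqrt{2\ell^2/N}.
\end{equation}
Here $\ell>0$ is fixed and $\xi$ is a standard Gaussian vector in $X^N$. We
regard the resulting chain $\{x_k\}$ as a chain in $\hs$ whose coordinates
beyond the $N$-th never move, and we set
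\[
S_k^N:=\frac1N\|\C^{-1/2}\PP^Nx_k\|^2,\qquad t_k:=\frac kN.
\]
Let $x^{(N)}(t)$ and $S^{(N)}(t)$ be the piecewise linear paths that take the
values $x_k$ and $S_k^N$ at the times $t_k$.

\medskip
\noindent{\bf Main Result.} {\em Start the chain at a point $x_0\in\hs$ for
which
\begin{equation}\label{initial}
S_0:=\lim_{N\to\infty}S_0^N\quad\text{exists and is finite.}
\end{equation}
Then, as $N\to\infty$, $S^{(N)}$ converges weakly in $C([0,T];\R)$ to the
solution of
\begin{equation}\label{ODE}
dS(t)=\al(S(t))\,dt,\qquad S(0)=S_0,
\end{equation}
and $x^{(N)}$ converges weakly in $C([0,T];\hs)$ to the solution of
\begin{equation}\label{SDE}
dx(t)=\big[-x(t)-\C\nabla\Psi(x(t))\big]\dl(S(t))\,dt+\sqrt{\Gl(S(t))}\,dW(t),
\qquad x(0)=x_0,
\end{equation}
where $W$ is a $\C$-Brownian motion.}
\medskip

The precise statements are Theorems \ref{thm:S} and \ref{thm:x}. With $\Phi$
the standard normal distribution function, the coefficients are given for $r>0$
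by
\begin{gather*}
\dl(r):=2\ell^2e^{\ell^2(r-1)}\Phi\Big(\frac{\ell(1-2r)}{\sqrt{2r}}\Big),\qquad
\Gl(r):=\dl(r)+2\ell^2\Phi\Big(-\frac{\ell}{\sqrt{2r}}\Big),\\
\al(r):=\Gl(r)-2r\dl(r),
\end{gather*}
and all three equal $2\ell^2e^{-\ell^2}$ at $r=0$.

\begin{remark}
Our statements contain Theorems 5.1 and 5.4 of \cite{KOS} (we use the numbering
of the arXiv version) and go slightly further.
\begin{itemize}
\item Theorem 5.4 of \cite{KOS} assumes that $S_0>0$ and that
$\sum_jj^{2s}\lambda_j^2|\langle x_0,\phi_j\rangle/\lambda_j|^{2p}<\infty$ for
all $p\ge0$. We need only \eqref{initial}. Our conditions on $\C$ and $\Psi$
are also weaker; see Remark \ref{rem:ass}.
\item We obtain a rate for the limit \eqref{ODE}, and a coupling under which
the convergence to \eqref{SDE} holds in $L^1$.
\end{itemize}
\end{remark}

\subsection{Relation to the Literature}
The diffusion limit of RWM for product targets in stationarity is due to
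Roberts, Gelman and Gilks \cite{RGG}. Out of stationarity, Christensen, Roberts
and Rosenthal \cite{CRR} found the ODE \eqref{ODE} for a standard Gaussian
target, and Jourdain, Leli\`evre and Miasojedow \cite{JLM} treated general
product targets by propagation of chaos. Mattingly, Pillai and Stuart
\cite{MPS} proved the stationary limit in the Hilbert space setting used here;
it corresponds to $S\equiv1$ in \eqref{SDE}. There is also a Dirichlet form
approach to the stationary product case \cite{ZBK}.

The only proof of the Main Result that we know of is the one in \cite{KOS},
which builds on \cite{MPS}. There the log acceptance ratio is linearised in one
coordinate of the noise at a time, and the error in each coordinate of the
drift is split into five terms. Bounding these terms takes moments of all
orders, exponential moments, and weighted moments involving negative powers of
$S_k^N$ \cite[Lemmas 7.4, 8.6 and 8.8]{KOS}. The noise is then handled by an
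invariance principle for Hilbert space valued martingales. We keep three things
from \cite{KOS,MPS}: the splitting of each step into drift and martingale
parts, the Gaussian approximation of the log acceptance ratio, and the plan of
proving \eqref{ODE} first. We replace the rest by two arguments.

The first is to apply Gaussian integration by parts \cite{Stein} to the
acceptance probability itself, before any approximation is made. This gives the
whole drift vector exactly (Lemma \ref{lem:drift}). A one dimensional version,
for the linearised ratio, is \cite[Lemma 2.4]{MPS}. The second is a coupling in
which one component of the proposal noise is replaced by an independent
Gaussian variable. This replacement is the one used by Papp and Sherlock
\cite{PS} in their gradient common random numbers coupling of two RWM chains.
We use it to couple one chain to the limiting diffusion, through a Brownian
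motion run on a random clock in the spirit of Skorokhod embedding. The
comparison estimate that concludes both proofs (Lemma \ref{lem:compare}) is the
standard argument for fluid limits; see \cite{DN}. We assume no result from the
MCMC literature.

\subsection{Outline of Paper}
Sections \ref{sec:alg} and \ref{sec:prelim} define the chain and list the
assumptions, and Section \ref{sec:limit} deals with the limiting equations.
Section \ref{sec:main} states the two theorems and analyses one step of the
chain. Section \ref{sec:compare} contains the comparison estimate, which is
applied to $S_k^N$ in Section \ref{sec:proofS} and to $x_k$ in Section
\ref{sec:proofx}.

\section{The Algorithm}\label{sec:alg}
For $x\in\hs$ and $\xi\in X^N$, with $y$ as in \eqref{proposal}, the log
acceptance ratio is
\[
Q(x,\xi):=\tfrac12\|\C^{-1/2}\PP^Nx\|^2-\tfrac12\|\C^{-1/2}\PP^Ny\|^2
+\Psi^N(x)-\Psi^N(y).
\]
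We write the acceptance function and its derivative as
\[
a(q):=1\wedge e^q,\qquad b(q):=e^q\one_{\{q<0\}}.
\]
Both take values in $[0,1]$, and $a$ is $1$-Lipschitz.

Let $\{(\xi_k,U_k)\}_{k\ge1}$ be adapted to a filtration $\{\cF_k\}_{k\ge0}$.
Suppose that, given $\cF_k$, the variables $\xi_{k+1}$ and $U_{k+1}$ are
independent, the first standard Gaussian in $X^N$ and the second uniform on
$[0,1]$. The RWM chain is defined by
\begin{equation}\label{chain}
\begin{aligned}
y_{k+1}&=x_k+\sigma\C^{1/2}\xi_{k+1},& Q_k&=Q(x_k,\xi_{k+1}),\\
\gamma_{k+1}&=\one_{\{U_{k+1}\le a(Q_k)\}},\qquad&
x_{k+1}&=x_k+\sigma\gamma_{k+1}\C^{1/2}\xi_{k+1}.
\end{aligned}
\end{equation}
Its law is the same for all such inputs; we make a particular choice in Section
\ref{sec:proofx}. The dependence on $N$ is mostly left out of the notation, and
$\EE_k$ denotes expectation given $\cF_k$.

Define a unit vector $e_k\in X^N$ and a real variable $G_{k+1}$ by
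\begin{equation}\label{polar}
\C^{-1/2}\PP^Nx_k=\sqrt{NS_k^N}\,e_k,\qquad
G_{k+1}=\langle\xi_{k+1},e_k\rangle,
\end{equation}
taking $e_k=\phi_1$ if $S_k^N=0$. Given $\cF_k$, the law of $G_{k+1}$ is
$\cN(0,1)$. Set
\[
R_k:=-\frac{\ell^2}{N}\|\xi_{k+1}\|^2-\ell\sqrt{2S_k^N}\,G_{k+1}.
\]
Expanding the square $\|\C^{-1/2}\PP^Ny_{k+1}\|^2$ gives the identities
\begin{equation}\label{identities}
Q_k=R_k+\Psi^N(x_k)-\Psi^N(y_{k+1}),\qquad
N(S_{k+1}^N-S_k^N)=-2\gamma_{k+1}R_k.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Put $x^j:=\langle x,\phi_j\rangle$. For $r\in\R$, $\h^r$ is the Hilbert space
with norm $\|x\|_r^2:=\sum_jj^{2r}|x^j|^2$, and $\h^{-s}$ is identified with
the dual of $\hs$. A $\C$-Brownian motion is a process
$\sum_j\lambda_jw_j(t)\phi_j$, where the $w_j$ are independent standard real
Brownian motions.

There is no loss in taking $T$ to be a positive integer. The index $k$ ranges
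over $0\le k\le NT$, with $k<NT$ in sums and whenever step $k+1$ is involved.
We write $f\les g$ if $f\le Kg$ for a constant $K$ that may depend on
$\ell,T,s,\C,\Psi$ and $x_0$, but not on $N$ or $k$.

\subsection{Assumptions}
\begin{assumptions}\label{ass}
There is an exponent $s\ge0$ for which the following hold.
\begin{enumerate}
\item {\bf Trace condition:} $c_s:=\sum_jj^{2s}\lambda_j^2<\infty$.
\item {\bf Lipschitz gradient:} $\Psi:\hs\to\R$ is Fr\'echet differentiable and
$\|\nabla\Psi(x)-\nabla\Psi(y)\|_{-s}\les\nors{x-y}$ for all $x,y\in\hs$.
\end{enumerate}
\end{assumptions}

\begin{remark}\label{rem:ass}
These conditions follow from \cite[Assumptions 3.1]{KOS}, where
$\lambda_j\asymp j^{-\kappa}$ with $\kappa>s+\frac12$ and the second derivative
of $\Psi$ is bounded in $\mathcal L(\hs,\h^{-s})$. The further bound on
$\nabla\Psi$ imposed there, which forces $\nabla\Psi(0)=0$, is not needed. A
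lower bound on $\Psi$ makes the target normalisable, but it plays no part in
the proof.
\end{remark}

Assumptions \ref{ass} are in force from now on. The first ensures that
$\pi_0(\hs)=1$ and that a $\C$-Brownian motion has continuous paths in $\hs$.
Define
\[
F(x):=-x-\C\nabla\Psi(x),\qquad F^N:=\PP^N\circ F\circ\PP^N.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] The maps $F$ and $F^N$ are Lipschitz on $\hs$, uniformly in $N$.
Moreover $\nors{F^N(x)}\les1+\nors x$, and $F^N(x)\to F(x)$ in $\hs$ for every
$x\in\hs$.
\item[(ii)] $|\Psi^N(y)-\Psi^N(x)|\les(1+\nors x+\nors{y-x})\nors{y-x}$.
\item[(iii)] If $\eta\sim\pi_0$, then $\EE\nors\eta^4\le3c_s^2$. Consequently
$\EE_k\nors{y_{k+1}-x_k}^p\les N^{-p/2}$ for $1\le p\le4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $j^{2s}\lambda_j^2\le c_s$, we have $\nors{\C g}\le c_s\|g\|_{-s}$. The
projections $\PP^N$ are contractions of $\hs$ and converge strongly to the
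identity. This proves (i). Part (ii) is the mean value theorem. For (iii),
apply Minkowski's inequality in $L^2$ to $\nors\eta^2=\sum_jj^{2s}|\eta^j|^2$,
and note that given $\cF_k$ the increment $y_{k+1}-x_k$ has the law of
$\sigma\PP^N\eta$.
\end{proof}

We will use the following form of Gaussian integration by parts. Let $\xi$ be
standard Gaussian in $\R^n$ and let $f:\R^n\to\R$ be locally Lipschitz, with
$f$ and its almost everywhere defined gradient of at most polynomial growth.
Integrating by parts in each coordinate gives
\begin{equation}\label{IBP}
\EE[f(\xi)\,\xi]=\EE[\nabla f(\xi)].
\end{equation}

\section{Existence and Uniqueness for the Limiting Equations}\label{sec:limit}
We begin by writing the three coefficients as Gaussian averages. Let
$h(q):=-2q\,a(q)$.

\begin{lemma}\label{lem:coeff}
Let $G\sim\cN(0,1)$ and $Z(r):=-\ell^2-\ell\sqrt{2r}\,G$. For all $r\ge0$,
\begin{equation}\label{coeff}
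\dl(r)=2\ell^2\,\EE\,b(Z(r)),\qquad\Gl(r)=2\ell^2\,\EE\,a(Z(r)),\qquad
\al(r)=\EE\,h(Z(r)).
\end{equation}
The functions $\dl$ and $\Gl$ are continuous, with values in $[0,2\ell^2]$. The
functions $h$ and $\al$ are globally Lipschitz, and $\al\le2\ell^2$.
\end{lemma}
\begin{proof}
The case $r=0$ of \eqref{coeff} is immediate. For $r>0$ the first identity
follows by completing the square, and the second from
$a=b+\one_{[0,\infty)}$. By \eqref{IBP},
$\EE[G\,a(Z(r))]=-\ell\sqrt{2r}\,\EE\,b(Z(r))$, so
\[
\EE\,h(Z(r))=2\ell^2\,\EE\,a(Z(r))+2\ell\sqrt{2r}\,\EE[G\,a(Z(r))]
=\Gl(r)-2r\dl(r).
\]
This proves \eqref{coeff} and the stated bounds. As $\Pb(Z(r)=0)=0$ for every
$r\ge0$, all three coefficients are continuous by dominated convergence.
Finally, $h'(q)$ equals $-2(1+q)e^q$ for $q\le0$ and $-2$ for $q\ge0$, so $h'$
is bounded and Lipschitz. Differentiating in $r>0$ and using \eqref{IBP} again
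gives $\al'(r)=\ell^2\,\EE\,h''(Z(r))$, which is bounded.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $S_0\ge0$ and $x_0\in\hs$.
\begin{enumerate}
\item[(i)] Equation \eqref{ODE} has a unique solution, and $S(t)>0$ for all
$t>0$.
\item[(ii)] Equation \eqref{SDE} has a unique solution in $C([0,T];\hs)$. If
$B$ is a $\C$-Brownian motion, this solution has the same law as the solution
of
\begin{equation}\label{timechange}
x(t)=x_0+\int_0^t\dl(S(u))F(x(u))\,du+B(\tau(t)),\qquad
\tau(t):=\int_0^t\Gl(S(u))\,du,
\end{equation}
and $\EE\sup_{t\le T}\nors{x(t)}<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Extend $\al$ to the negative half-line by the constant $\al(0)>0$. The
extension is Lipschitz, so there is a unique global solution. It is strictly
increasing whenever it is near $0$, so it is positive for $t>0$.

(ii) For each $w\in C([0,T];\hs)$, Picard iteration gives a unique continuous
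solution of $x(t)=x_0+\int_0^t\dl(S(u))F(x(u))\,du+w(t)$. By Gronwall's lemma
it depends continuously on $w$, and
$\sup_t\nors{x(t)}\les1+\sup_t\nors{w(t)}$. Equations \eqref{SDE} and
\eqref{timechange} are the cases $w(t)=\int_0^t\sqrt{\Gl(S(u))}\,dW(u)$ and
$w(t)=B(\tau(t))$. These two processes have the same law: both are continuous,
start at $0$ and have independent increments, with law
$\cN(0,(\tau(t')-\tau(t))\C)$ over $[t,t']$. Their supremum norm is integrable
by Doob's inequality.
\end{proof}

\section{Statement of Main Theorems and One-Step Analysis}\label{sec:main}

\subsection{Statement of Main Results}
\begin{theorem}\label{thm:S}
Let Assumptions \ref{ass} hold, let $x_0\in\hs$ satisfy \eqref{initial}, and
let $S$ solve \eqref{ODE}. Then
\[
\EE\sup_{t\le T}|S^{(N)}(t)-S(t)|\les\eps_N:=|S_0^N-S_0|+N^{-1/2}.
\]
In particular $S^{(N)}\to S$ in probability, and hence weakly, in
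$C([0,T];\R)$.
\end{theorem}

\begin{theorem}\label{thm:x}
Under the same hypotheses, the chains \eqref{chain} for all $N$ and a process
$x$ with the law of the solution of \eqref{SDE} can be constructed on one
probability space so that
\[
\lim_{N\to\infty}\EE\sup_{t\le T}\nors{x^{(N)}(t)-x(t)}=0.
\]
In particular $x^{(N)}$ converges weakly in $C([0,T];\hs)$ to the solution of
\eqref{SDE}.
\end{theorem}

Both proofs start from the two lemmas below.

\subsection{Exact Formula for the Drift}
\begin{lemma}\label{lem:drift}
For every $N$ and $k$,
\begin{equation}\label{drift}
N\,\EE_k[x_{k+1}-x_k]=2\ell^2\,\EE_k\big[b(Q_k)F^N(y_{k+1})\big].
\end{equation}
Consequently $\EE\nors{x_k}^2\les1$.
\end{lemma}
\begin{proof}
Fix $x$. The function $Q(x,\cdot)$ is continuously differentiable on $X^N$, and
\[
\C^{1/2}\nabla_\xi Q(x,\xi)
=-\sigma\big(\PP^Ny+\C\PP^N\nabla\Psi(\PP^Ny)\big)=\sigma F^N(y).
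\]
So $f:=a(Q(x,\cdot))$ is bounded and locally Lipschitz, with
$\nabla f=b(Q)\nabla_\xi Q$ almost everywhere. Indeed, where $Q<0$ this is the
chain rule, and where $Q\ge0$ the function $f$ is at its maximum, so its
gradient vanishes if it exists. Averaging over $U_{k+1}$ and applying
\eqref{IBP},
\[
\EE_k[x_{k+1}-x_k]=\sigma\C^{1/2}\,\EE_k[a(Q_k)\xi_{k+1}]
=\sigma^2\,\EE_k[b(Q_k)F^N(y_{k+1})],
\]
which is \eqref{drift}. By Lemma \ref{lem:basic} it follows that
$\nors{\EE_k[x_{k+1}-x_k]}\les(1+\nors{x_k})/N$, and we also have
$\EE_k\nors{x_{k+1}-x_k}^2\les1/N$. Expanding the square, we find a constant
$K$ such that
\[
1+\EE_k\nors{x_{k+1}}^2\le(1+K/N)(1+\nors{x_k}^2).
\]
Take expectations and iterate at most $NT$ times.
\end{proof}

\subsection{Analysis of the Acceptance Probability}
\begin{lemma}\label{lem:Q}
Let $Z_k:=-\ell^2-\ell\sqrt{2S_k^N}\,G_{k+1}$. Then
$\EE|Q_k-R_k|^2+\EE|Q_k-Z_k|^2\les1/N$.
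\end{lemma}
\begin{proof}
By \eqref{identities} and Lemma \ref{lem:basic}(ii)--(iii),
$\EE_k|Q_k-R_k|^2\les(1+\nors{x_k}^2)/N$, and Lemma \ref{lem:drift} bounds the
expectation of the right hand side. The difference
$R_k-Z_k=\ell^2(1-\|\xi_{k+1}\|^2/N)$ has second moment $2\ell^4/N$.
\end{proof}

\section{Comparison Argument}\label{sec:compare}
The next lemma says that a process with small fluctuations stays close to any
sequence whose increments match its drift.

\begin{lemma}\label{lem:compare}
Let $\{v_k\}$ be adapted and square integrable, with values in a separable
Hilbert space with norm $|\cdot|$. Let $\{z_k\}$ be a random sequence in the
same space, not necessarily adapted. Suppose that
\begin{equation}\label{hyp}
N\big|\EE_k[v_{k+1}-v_k]-(z_{k+1}-z_k)\big|\le L|v_k-z_k|+\rho_k
\end{equation}
for a constant $L\ge0$ and random variables $\rho_k\ge0$. Then
\[
\EE\max_k|v_k-z_k|\le e^{LT}\bigg(\EE|v_0-z_0|+\frac1N\sum_k\EE\rho_k
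+2\Big(\sum_k\EE|v_{k+1}-v_k|^2\Big)^{1/2}\bigg).
\]
\end{lemma}
\begin{proof}
Let $M_k:=\sum_{j<k}(v_{j+1}-\EE_jv_{j+1})$. By Doob's inequality and the
orthogonality of martingale increments,
$\EE\max_k|M_k|^2\le4\sum_k\EE|v_{k+1}-v_k|^2$. Summing \eqref{hyp} gives
\[
|v_k-z_k|\le\Lambda+\frac LN\sum_{j<k}|v_j-z_j|,\qquad
\Lambda:=|v_0-z_0|+\frac1N\sum_j\rho_j+\max_j|M_j|.
\]
By induction, $|v_k-z_k|\le(1+L/N)^k\Lambda\le e^{LT}\Lambda$. Now take
expectations.
\end{proof}

\section{Proof of Theorem \ref{thm:S}}\label{sec:proofS}
\begin{proof}[Proof of Theorem \ref{thm:S}]
We apply Lemma \ref{lem:compare} to $v_k=S_k^N$ and $z_k=S(t_k)$.

\emph{The drift.} By \eqref{identities},
\[
N\,\EE_k[S_{k+1}^N-S_k^N]=\EE_k[-2R_k\,a(Q_k)]
=\EE_k\,h(Q_k)+2\,\EE_k[(Q_k-R_k)\,a(Q_k)].
\]
By \eqref{coeff} we have $\EE_k\,h(Z_k)=\al(S_k^N)$. Since $h$ is Lipschitz,
Lemma \ref{lem:Q} yields
\begin{equation}\label{driftS}
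N\,\EE_k[S_{k+1}^N-S_k^N]=\al(S_k^N)+r_k,\qquad\EE|r_k|\les N^{-1/2}.
\end{equation}
The function $\al\circ S$ is Lipschitz on $[0,T]$, so
$|N(z_{k+1}-z_k)-\al(z_k)|\les1/N$. Hence \eqref{hyp} holds with $L$ the
Lipschitz constant of $\al$ and with $\EE\rho_k\les N^{-1/2}$.

\emph{The noise.} The sequence $S_0^N$ is bounded and $\al\le2\ell^2$, so
summing \eqref{driftS} gives $\EE S_k^N\les1$. By \eqref{identities} again,
\[
N^2\,\EE|S_{k+1}^N-S_k^N|^2\le4\,\EE R_k^2\les1+\EE S_k^N\les1,
\]
and therefore $\sum_k\EE|v_{k+1}-v_k|^2\les1/N$.

Lemma \ref{lem:compare} now gives $\EE\max_k|S_k^N-S(t_k)|\les\eps_N$. As $S$
is Lipschitz on $[0,T]$, linear interpolation adds an error of order at most
$1/N$.
\end{proof}

\section{Proof of Theorem \ref{thm:x}}\label{sec:proofx}
The idea is as follows. By Lemma \ref{lem:Q} and Theorem \ref{thm:S}, the
decision $\gamma_{k+1}$ can be predicted from $G_{k+1}$, $U_{k+1}$ and the
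deterministic number $S(t_k)$. It therefore depends on $\xi_{k+1}$ essentially
through one direction, $e_k$, and $\C^{1/2}e_k$ turns out to be small in $\hs$.
So we make all the predictions first, and then fill in the other directions of
the noise from an independent Brownian motion.

\subsection{Construction of the Coupling}
Take a $\C$-Brownian motion $B$ and, for $k\ge1$, variables $G_k\sim\cN(0,1)$,
$U_k$ uniform on $[0,1]$ and $\eta_k'\sim\pi_0$, all independent. Let $x(t)$
solve \eqref{timechange}. Given $N$, define the predicted decisions and their
clock by
\[
\tilde Z_k:=-\ell^2-\ell\sqrt{2S(t_k)}\,G_{k+1},\qquad
\tilde\gamma_{k+1}:=\one_{\{U_{k+1}\le a(\tilde Z_k)\}},\qquad
\tau_k:=\sigma^2\sum_{j=1}^k\tilde\gamma_j.
\]
Put $\eta_k:=\sigma^{-1}(B(\tau_k)-B(\tau_{k-1}))$ if $\tilde\gamma_k=1$, and
$\eta_k:=\eta_k'$ otherwise. In both cases
\begin{equation}\label{Bincr}
B(\tau_k)-B(\tau_{k-1})=\sigma\tilde\gamma_k\eta_k.
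\end{equation}
Condition on the entire sequence $\{(G_j,U_j)\}_j$. The times $\tau_k$ become
constants, and the $\eta_k$ are either normalised increments of $B$ over
non-overlapping intervals or distinct members of $\{\eta_j'\}$. Thus they are
i.i.d.\ with law $\pi_0$, whatever the values conditioned on. It follows that
the variables $G_k,U_k,\eta_k$, $k\ge1$, are all independent. Let $\cF_k$ be
generated by $\{(G_j,U_j,\eta_j):j\le k\}$.

We now build the chain recursively. Given the $\cF_k$-measurable state $x_k$,
and hence $e_k$, set
\begin{equation}\label{xi}
\tilde\xi_{k+1}:=\C^{-1/2}\PP^N\eta_{k+1},\qquad
\xi_{k+1}:=\tilde\xi_{k+1}
+\big(G_{k+1}-\langle\tilde\xi_{k+1},e_k\rangle\big)e_k,
\end{equation}
and define $x_{k+1}$ by \eqref{chain}. Given $\cF_k$, the vector $\xi_{k+1}$
arises from a standard Gaussian vector in $X^N$ by replacing its component
along $e_k$ with an independent $\cN(0,1)$ variable. So it is standard
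Gaussian, and it is independent of $U_{k+1}$. Thus $\{x_k\}$ is the RWM chain,
$\langle\xi_{k+1},e_k\rangle=G_{k+1}$ as in \eqref{polar}, and all our earlier
results apply.

We compare the chain and the diffusion after subtracting the Brownian term from
each:
\[
v_k:=x_k-B(\tau_k),\qquad z_k:=x(t_k)-B(\tau(t_k)).
\]
By \eqref{Bincr}, $\{v_k\}$ is adapted and square integrable. Also
$v_0=z_0=x_0$ and
\begin{equation}\label{xv}
\nors{x_k-x(t_k)}\le\nors{v_k-z_k}+\omega_N,\qquad
\omega_N:=\max_k\nors{B(\tau_k)-B(\tau(t_k))}.
\end{equation}

\begin{lemma}\label{lem:clock}
$\EE\,\omega_N\to0$ as $N\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:vdrift}
Condition \eqref{hyp} holds in $\hs$ with $L$ independent of $N$ and
$N^{-1}\sum_k\EE\rho_k\to0$.
\end{lemma}

\begin{lemma}\label{lem:vnoise}
$\sum_k\EE\nors{v_{k+1}-v_k}^2\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:x}]
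Lemmas \ref{lem:compare}, \ref{lem:vdrift} and \ref{lem:vnoise} give
$\EE\max_k\nors{v_k-z_k}\to0$. By \eqref{xv} and Lemma \ref{lem:clock},
$\EE\max_k\nors{x_k-x(t_k)}\to0$. Linear interpolation adds at most
$\sup_{|t-t'|\le1/N}\nors{x(t)-x(t')}$, which tends to zero in $L^1$ by
dominated convergence. By Theorem \ref{thm:exist}(ii), $x$ has the required
law.
\end{proof}

It remains to prove the three lemmas.

\subsection{Analysis of the Predicted Decisions}
\begin{proof}[Proof of Lemma \ref{lem:clock}]
The $\tilde\gamma_j$ are independent Bernoulli variables, and
$\sigma^2\EE\tilde\gamma_{j+1}=\Gl(S(t_j))/N$ by \eqref{coeff}. So $\EE\tau_k$
is a Riemann sum for $\tau(t_k)$, and $\max_k|\EE\tau_k-\tau(t_k)|\to0$. By
Doob's inequality,
$\EE\max_k|\tau_k-\EE\tau_k|^2\le4NT\sigma^4\to0$. All these times lie in
$[0,2\ell^2T]$, where the path of $B$ is uniformly continuous. Hence
$\omega_N\to0$ in probability, and $\omega_N$ is dominated by the integrable
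variable $2\sup_{t\le2\ell^2T}\nors{B(t)}$.
\end{proof}

For the other two lemmas we need to know that the predictions are accurate.

\begin{lemma}\label{lem:predict}
As $N\to\infty$,
\[
\delta_N:=\max_k\Big(\EE|a(Q_k)-a(\tilde Z_k)|
+\EE|b(Q_k)-b(\tilde Z_k)|\Big)\longrightarrow0.
\]
\end{lemma}
\begin{proof}
Since $|\sqrt r-\sqrt{r'}|^2\le|r-r'|$ and $G_{k+1}$ is independent of $\cF_k$,
we have $\EE|Z_k-\tilde Z_k|^2\le2\ell^2\,\EE|S_k^N-S(t_k)|$. Theorem
\ref{thm:S} and Lemma \ref{lem:Q} then give
$\EE|Q_k-\tilde Z_k|^2\les\eps_N$. This settles the term in $a$. As
$b=a-\one_{[0,\infty)}$, it remains to bound the probability that exactly one
of $Q_k$ and $\tilde Z_k$ is negative. On that event
$|\tilde Z_k|\le|Q_k-\tilde Z_k|$, so for $0<\theta\le\ell^2/2$ its probability
is at most
\[
\Pb(|\tilde Z_k|\le\theta)+\Pb(|Q_k-\tilde Z_k|>\theta)
\les\theta+\eps_N/\theta^2.
\]
Here we used that a Gaussian density with mean $-\ell^2$ is at most
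$1/|q+\ell^2|$ at the point $q$, whatever its variance. (If $S(t_k)=0$, then
$\tilde Z_k=-\ell^2$ and the first probability vanishes.) Let $N\to\infty$ and
then $\theta\to0$.
\end{proof}

\subsection{Analysis of the Drift}
\begin{proof}[Proof of Lemma \ref{lem:vdrift}]
By \eqref{Bincr} and independence, $B(\tau_{k+1})-B(\tau_k)$ has conditional
mean zero, so $v_k$ has the same drift \eqref{drift} as $x_k$. By
\eqref{coeff}, $\dl(S(t_k))=2\ell^2\,\EE_k\,b(\tilde Z_k)$. Using
\eqref{timechange} for $z_k$, we see that
$N(\EE_k[v_{k+1}-v_k]-(z_{k+1}-z_k))$ is the sum of
\begin{align*}
I_{1,k}&:=2\ell^2\,\EE_k\big[b(Q_k)\big(F^N(y_{k+1})-F^N(x_k)\big)\big],\\
I_{2,k}&:=2\ell^2\,\EE_k\big[b(Q_k)-b(\tilde Z_k)\big]\,F^N(x_k),\\
I_{3,k}&:=\dl(S(t_k))\big(F^N(x_k)-F^N(x(t_k))\big),\\
I_{4,k}&:=N\int_{t_k}^{t_{k+1}}
\big[\dl(S(t_k))F^N(x(t_k))-\dl(S(t))F(x(t))\big]\,dt.
\end{align*}
Lemma \ref{lem:basic} gives $\nors{I_{1,k}}\les N^{-1/2}$. The Cauchy--Schwarz
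inequality, the bound $\EE\nors{x_k}^2\les1$ and $0\le b\le1$ give
$\EE\nors{I_{2,k}}\les\delta_N^{1/2}$. By Lemma \ref{lem:basic}(i) and
\eqref{xv}, $\nors{I_{3,k}}\le L(\nors{v_k-z_k}+\omega_N)$ with $L$ independent
of $N$.

The last term involves only the limiting process. For fixed $t$, with
$k=\lfloor Nt\rfloor$, its integrand tends to zero as $N\to\infty$, by Lemma
\ref{lem:basic}(i) and the continuity of $\dl\circ S$ and $x$. The integrand is
bounded by a multiple of $1+\sup_{t\le T}\nors{x(t)}$, so
$N^{-1}\sum_k\EE\nors{I_{4,k}}\to0$ by dominated convergence. In view of Lemmas
\ref{lem:clock} and \ref{lem:predict}, we may take
$\rho_k:=\nors{I_{1,k}}+\nors{I_{2,k}}+L\omega_N+\nors{I_{4,k}}$.
\end{proof}

\subsection{Analysis of the Noise}
\begin{proof}[Proof of Lemma \ref{lem:vnoise}]
By \eqref{chain}, \eqref{Bincr} and \eqref{xi},
\begin{align*}
\sigma^{-1}(v_{k+1}-v_k)
&=\gamma_{k+1}\big(G_{k+1}-\langle\tilde\xi_{k+1},e_k\rangle\big)\C^{1/2}e_k\\
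&\qquad-\gamma_{k+1}(\eta_{k+1}-\PP^N\eta_{k+1})
+(\gamma_{k+1}-\tilde\gamma_{k+1})\eta_{k+1}.
\end{align*}
Given $\cF_k$, the variable $G_{k+1}-\langle\tilde\xi_{k+1},e_k\rangle$ has law
$\cN(0,2)$. The two decisions use the same uniform variable, which is
independent of $(Q_k,\tilde Z_k)$, so
\[
\Pb(\gamma_{k+1}\ne\tilde\gamma_{k+1})=\EE|a(Q_k)-a(\tilde Z_k)|\le\delta_N.
\]
Put $m_k:=\nors{\C^{1/2}e_k}^2$. Applying the Cauchy--Schwarz inequality and
Lemma \ref{lem:basic}(iii) to the third term, we obtain
\[
N\,\EE\nors{v_{k+1}-v_k}^2\les\EE\,m_k+\sum_{j>N}j^{2s}\lambda_j^2
+\delta_N^{1/2}.
\]
The last two terms do not depend on $k$ and tend to zero, so it suffices to
show that $N^{-1}\sum_k\EE\,m_k\to0$. We have $m_k\le c_s$ because $\|e_k\|=1$,
and $NS_k^Nm_k=\nors{\PP^Nx_k}^2$ by \eqref{polar}. Hence, by Lemma
\ref{lem:drift} and Theorem \ref{thm:S},
\[
S(t_k)\,\EE\,m_k\le\frac1N\EE\nors{x_k}^2+c_s\,\EE|S_k^N-S(t_k)|\les\eps_N.
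\]
Fix $0<\theta<T$. Using $m_k\le c_s$ when $t_k<\theta$ and the last bound
otherwise,
\[
\frac1N\sum_k\EE\,m_k\les\theta+\frac1N
+\frac{\eps_N}{\min_{\theta\le t\le T}S(t)}.
\]
The minimum is positive by Theorem \ref{thm:exist}(i), even when $S_0=0$. Let
$N\to\infty$ and then $\theta\to0$.
\end{proof}

\end{document}
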